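# Topological contact dynamics without conformal factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Spaeth proved that a uniform limit of contact isotopies determines the limit of their Hamiltonians, provided that the conformal factors converge uniformly. We remove every assumption on the conformal factors, and we need the flows to converge only at a dense set of times. We also prove a comparison principle in which the Hamiltonians need not converge, and a stability estimate with optimal exponent. The converse uniqueness theorem does not survive: on every closed contact manifold, some continuous Hamiltonian generates two different isotopies of homeomorphisms.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $2n+1\ge3$ with a contact form $\alpha$, and $\xi=\ker\alpha$. A smooth function $H:[0,1]\times M\to\mathbb R$ has a contact flow $\Phi_H=\{\phi_H^t\}$. Its *conformal factor* $h$ is defined by $(\phi_H^t)^*\alpha=e^{h_t}\alpha$. Put
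$$\phi_H^{t,s}=\phi_H^t\circ(\phi_H^s)^{-1},\qquad \|H\|=\int_0^1\max_M|H_t|\,dt .$$
This norm is equivalent to the one used in [MS3].

**Definition.** A function $H\in L^1([0,1],C^0(M))$ *generates* an isotopy of homeomorphisms $\Phi=\{\phi^t\}$ if there are smooth $H_i$ with $\|H_i-H\|\to0$ and $\Phi_{H_i}\to\Phi$ uniformly on $[0,1]\times M$. It *strongly generates* $\Phi$ if the $H_i$ can be chosen so that their conformal factors also converge uniformly.

The strongly generated isotopies are the topological contact isotopies of Müller and Spaeth.

### Previous results

The main theorem of [MS3] (Theorem 1.1 and Corollary 1.3 there) says that an isotopy is strongly generated by at most one Hamiltonian. It extends work of Banyaga and Spaeth [BaS] on strictly contact isotopies. It is the contact analogue of theorems of Viterbo [V] and Buhovsky–Seyfaddini [BuS]; see also [HLS]. Conversely, a Hamiltonian strongly generates at most one isotopy [MS1].

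Shelukhin [Sh] proved an energy–capacity inequality free of conformal factors. It implies that a *smooth* Hamiltonian generates only its own flow.

Hypotheses on conformal factors have since been weakened and then removed in the $C^0$-rigidity of Legendrian submanifolds [RZ, U2, DRS, AIKL]. On the other hand, $C^0$-rigidity of the contact Poisson bracket fails without some additional hypothesis [Z]. To my knowledge, it was not known whether the two uniqueness theorems of Müller and Spaeth hold without conformal factors. We show that the first does and the second does not.

### New results

**Theorem 1 (uniqueness of the Hamiltonian).** *Let $H_i,F_i$ be smooth, and let $H,F\in L^1([0,1],C^0(M))$ satisfy $\|H_i-H\|\to0$ and $\|F_i-F\|\to0$.*

*(a) Suppose that for each $t$ in a dense subset of $[0,1]$, the maps $\phi^t_{H_i}$ and $\phi^t_{F_i}$ converge uniformly to the same homeomorphism. Then $H_t=F_t$ for almost every $t$. In particular, an isotopy is generated by at most one Hamiltonian.*

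*(b) More generally, let $U\subset M$ be open and let $J\subset[0,1]$ be an interval. Suppose that for all $s<t$ in a dense subset $D$ of $J$,*
$$\phi^{t,s}_{H_i}\circ(\phi^{t,s}_{F_i})^{-1}\to\mathrm{id}\quad\text{uniformly on compact subsets of }U.$$
*Then $H_t=F_t$ on $U$ for almost every $t\in J$.*

Taking $F_i=0$ gives Theorem 1.1 of [MS3] with no hypothesis on conformal factors. The proof in [MS3] does not adapt to this setting, because it uses the group law, and the Hamiltonian of a composition involves a conformal factor.

In the next theorem the Hamiltonians are bounded from one side only, and the limit maps need not be invertible. Write $K_+=\max(K,0)$.

**Theorem 2 (comparison principle).** *Let $H_i,F_i$ be smooth, and suppose that $\Phi_{H_i}$ and $\Phi_{F_i}$ converge uniformly to the same map $[0,1]\times M\to M$. Let $H,F\in L^1([0,1],C^0(M))$ satisfy*
$$\|(H-H_i)_+\|\to0,\qquad\|(F_i-F)_+\|\to0 .$$
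*Then $H_t\le F_t$ for almost every $t$.*

Uniqueness also has a quantitative form. Fix a Riemannian metric on $M$, with distance $d$. Let $d_\xi$ be the Carnot–Carathéodory distance, defined using paths tangent to $\xi$. Write $|K|_\infty$ for the supremum norm and $[K]_\beta$ for the $\beta$-Hölder seminorm with respect to $d_\xi$.

**Theorem 3 (sharp stability).** *For $0<\beta\le1$ there is $C=C(M,\alpha,d,\beta)$ with the following property. If $H,F$ are smooth and autonomous, and $|H|_\infty,|F|_\infty,[H]_\beta,[F]_\beta\le1$, then*
$$|H-F|_\infty\le C\,\delta^{\frac{2\beta}{2+\beta}},\qquad\text{where }\ \delta=\max_{t\in[0,1],\,y\in M}d_\xi(\phi_H^ty,\phi_F^ty).$$
*The exponent is optimal for every $(M,\alpha)$ and every $\beta$.*

Finally, let
$$\bar d(\Phi,\Psi)=\max_{t,x}\Big(d(\phi^tx,\psi^tx)+d\big((\phi^t)^{-1}x,(\psi^t)^{-1}x\big)\Big).$$
This is a complete metric on isotopies of homeomorphisms.

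**Theorem 4 (non-uniqueness of the isotopy).** *Let $H,F$ be any smooth Hamiltonians with $\phi_H^1\ne\phi_F^1$, and let $\eta>0$. There is a continuous $G:[0,1]\times M\to\mathbb R$ which generates two isotopies $\Phi=\{\phi^t\}$ and $\Psi=\{\psi^t\}$ with*
$$\bar d(\Phi,\Phi_H)\le\eta,\qquad\bar d(\Psi,\Phi_F)\le\eta,\qquad\phi^1=\phi_H^1,\qquad\psi^1=\phi_F^1 .$$
*Neither $\Phi$ nor $\Psi$ is strongly generated by any Hamiltonian.*

In particular, on every $M$, Theorem 1 covers a strictly larger class of isotopies than [MS3].

## 2. Notation

Let $R$ be the Reeb field and $R^a$ its flow. Let $X_K$ be the contact vector field with $\alpha(X_K)=K$. For a contactomorphism $f$ with $f^*\alpha=e^{\kappa(f)}\alpha$, put
$$f_*K=(e^{\kappa(f)}K)\circ f^{-1},$$
so that $f_*X_K=X_{f_*K}$. We use two standard facts. The isotopy $\phi_H^t\circ\phi_K^t$ has Hamiltonian $H_t+(\phi_H^t)_*K_t$, and
$$\kappa(\phi_H^{t,s})=\int_s^t dH_\tau(R)\circ\phi_H^{\tau,s}\,d\tau. \tag{1}$$

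A *Darboux chart* always means coordinates $(w,z)\in\mathbb R^{2n}\times\mathbb R$ in which
$$\alpha=\alpha_0:=dz+\tfrac12\omega_0(w,dw),$$
where $\omega_0$ is the standard symplectic form. In such a chart $R=\partial_z$. We use the boxes
$$P_c=\{|w|^2\le c,\ |z|\le c\},\qquad Q_\rho=\{|w|^2\le\rho,\ |z|\le2\rho\}.$$

The form $\alpha_0$ is left invariant for the Heisenberg product
$$(w,z)(w',z')=\big(w+w',\ z+z'-\tfrac12\omega_0(w,w')\big).$$
The dilation $\Delta_\ell(w,z)=(\ell w,\ell^2z)$ satisfies $\Delta_\ell^*\alpha_0=\ell^2\alpha_0$. The quasi-distance
$$\varrho\big((w,z),(w',z')\big)=|w'-w|+\big|z'-z+\tfrac12\omega_0(w,w')\big|^{1/2}$$
is left invariant, and $\Delta_\ell$ multiplies it by $\ell$.

## 3. Proof of Theorem 1

We use the energy–capacity inequality of Lalonde and McDuff [LM, Theorem 1.1]. In any symplectic manifold, a compactly supported Hamiltonian diffeomorphism that displaces a symplectically embedded closed ball of capacity $c'$ has Hofer norm at least $c'/2$. (A ball of radius $r$ has capacity $\pi r^2$.) In particular, any compactly supported Hamiltonian $K$ generating it satisfies
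$$\int\max|K_\tau|\,d\tau\ge c'/4. \tag{2}$$

The next lemma is a localized form of Shelukhin's inequality [Sh]. The cut-off argument is due to Usher [U1].

**Lemma 5.** *Let $P_c$ lie in a Darboux chart, and let $H,F$ be smooth with*
$$\int_s^t\Big(\max_{P_c}|H_\tau|+\max_{P_c}|F_\tau|\Big)d\tau<c/4 .$$
*Then there is $y\in M$ with $\phi_H^{t,s}(y)\in P_c$ and $\phi_F^{t,s}(y)\in P_c$.*

*Proof.* Choose $c'<c$ such that the integral is less than $c'/4$. We work in the symplectization $(M\times(0,\infty),d(r\alpha))$. Let $\Omega=\operatorname{int}P_c\times(0,1)$.

In the coordinates $(W,r,z)$ with $W=\sqrt r\,w$, the symplectic form is $\omega_0+dr\wedge dz$. The set $\Omega$ contains
$$\{|W|^2<c/2\}\times(\tfrac12,1)\times(-c,c),$$
which is the product of a ball of capacity $\pi c/2$ and a rectangle of area $c$. Hence $\Omega$ contains a symplectically embedded closed ball $B$ of capacity $c'$. Choose a smooth function $\chi$ with values in $[0,1]$, compactly supported in $\Omega$ and equal to $1$ near $B$.

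The lifted isotopy
$$g_\tau(x,r)=\big(\phi_H^{\tau,s}(x),\ e^{-\kappa(\phi_H^{\tau,s})(x)}r\big)$$
is the Hamiltonian flow of $rH_\tau$. So $g_\tau^{-1}$ is the Hamiltonian flow of $-(rH_\tau)\circ g_\tau$. Put
$$K_\tau=-(\chi\, rH_\tau)\circ g_\tau,\qquad s\le\tau\le t .$$
This Hamiltonian is compactly supported, and $\max|K_\tau|\le\max_{P_c}|H_\tau|$. It agrees with $-(rH_\tau)\circ g_\tau$ near $g_\tau^{-1}(B)$. Its flow $k_H$ from time $s$ to time $t$ therefore equals $g_t^{-1}$ on $B$.

Construct $k_F$ from $F$ in the same way. Then $k_F^{-1}k_H$ is generated by a compactly supported Hamiltonian for which the integral in (2) is less than $c'/4$. It cannot displace $B$, so there is a point $(y,r)\in k_H(B)\cap k_F(B)$. The lifts of $\phi_H^{t,s}$ and $\phi_F^{t,s}$ both send this point into $B\subset\Omega$. Projecting to $M$ proves the lemma. ∎

We now subtract the value of each Hamiltonian at one point, by composing with the Reeb flow. The idea of applying an energy–capacity inequality where the Hamiltonians are nearly constant appears in the symplectic setting in [HLS]. Write $\operatorname{osc}=\max-\min$.

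**Proposition 6.** *Let $Q_\rho$ lie in a Darboux chart centred at $x$, and let $0<c\le\rho$. Let $H,F$ be smooth with*
$$\int_s^t|H_\tau(x)|\,d\tau\le\rho,\qquad\int_s^t|F_\tau(x)|\,d\tau\le\rho,\qquad\int_s^t\big(\operatorname{osc}_{Q_\rho}H_\tau+\operatorname{osc}_{Q_\rho}F_\tau\big)d\tau<\frac c4 .$$
*Then there is $y\in M$ such that $p=\phi_H^{t,s}(y)$ and $q=\phi_F^{t,s}(y)$ lie in $Q_\rho\cap\{|w|^2\le c\}$, and*
$$\Big|\int_s^t(H_\tau-F_\tau)(x)\,d\tau\Big|\le|z(p)-z(q)|+2c .$$

*Proof.* Put $a(\tau)=\int_s^\tau H_u(x)\,du$ and $b(\tau)=\int_s^\tau F_u(x)\,du$. The isotopy $R^{-a(\tau)}\circ\phi_H^{\tau,s}$ has Hamiltonian
$$H_\tau\circ R^{a(\tau)}-H_\tau(x).$$
Since $R^{a(\tau)}P_c\subset Q_\rho$, its absolute value on $P_c$ is at most $\operatorname{osc}_{Q_\rho}H_\tau$. The same holds for $F$ and $b$.

Lemma 5, applied to these two isotopies, gives $y$ with $p\in R^{a(t)}P_c$ and $q\in R^{b(t)}P_c$. In particular $|z(p)-a(t)|\le c$ and $|z(q)-b(t)|\le c$. ∎

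*Proof of Theorem 1.* If homeomorphisms of $M$ converge uniformly to a homeomorphism, then their inverses converge uniformly too. So (a) follows from (b).

To prove (b), fix $x\in U$ and a Darboux chart in $U$ centred at $x$. For $\rho$ so small that $Q_\rho$ lies in the chart, put
$$o_\rho(\tau)=\operatorname{osc}_{Q_\rho}H_\tau+\operatorname{osc}_{Q_\rho}F_\tau .$$
This function is integrable. Hence, whenever $t-s$ is small enough, the three numbers
$$\int_s^t|H_\tau(x)|\,d\tau,\qquad\int_s^t|F_\tau(x)|\,d\tau,\qquad4\int_s^to_\rho$$
are less than $\rho$. Take such $s<t$ in $D$, and any $c$ with $4\int_s^to_\rho<c<\rho$.

For large $i$, Proposition 6 applies to $H_i$ and $F_i$. It gives points $p_i,q_i\in Q_\rho$ with
$$p_i=\phi_{H_i}^{t,s}\circ(\phi_{F_i}^{t,s})^{-1}(q_i).$$
By hypothesis, $z(p_i)-z(q_i)\to0$. Letting $i\to\infty$ and then $c\downarrow4\int_s^to_\rho$, we obtain
$$\Big|\int_s^t(H_\tau-F_\tau)(x)\,d\tau\Big|\le8\int_s^to_\rho(\tau)\,d\tau. \tag{3}$$
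Subdividing at points of $D$ extends (3) to all $s<t$ in $D$. Continuity extends it to all $s<t$ in $J$.

Now let $\rho\to0$. The right side of (3) tends to zero by dominated convergence. Thus $H_\tau(x)=F_\tau(x)$ for almost every $\tau\in J$. Apply this to a countable dense set of points $x\in U$, and use the continuity of $H_\tau$ and $F_\tau$. ∎

**Remark.** The maximum norm on $M$ cannot be replaced by an $L^p$ norm with $p<\infty$. Take $0\le H_i\le1$ supported in disjoint balls of diameter at most $1/i$, and equal to $1$ outside a set of volume $1/i$. Then $\Phi_{H_i}\to\mathrm{id}$ uniformly, while $H_i\to1$ in $L^p$.

## 4. Proof of Theorem 2

We use non-negative Legendrian isotopies inside a one-jet neighbourhood, a tool applied to other $C^0$ questions in [DRS].

Let $\Lambda$ be a closed connected manifold, identified with the zero section of $(J^1\Lambda,\ dz-p\,dq)$. In this section $R^a$ denotes translation by $a$ in the coordinate $z$ of $J^1\Lambda$. A Legendrian isotopy is *non-negative* if the contact form is non-negative on its velocity. Write $L\preceq L'$ if there is a non-negative Legendrian isotopy from $L$ to $L'$ in $J^1\Lambda$. This relation is transitive, and it is preserved by coorientation-preserving contactomorphisms. We need the following fact:
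$$\Lambda\preceq L\quad\Longrightarrow\quad\max_Lz\ge0. \tag{4}$$
It is contained in [CN, Example 5.1 and Lemma 5.2]; see also [CFP]. Indeed, a non-negative isotopy starting at $\Lambda$ has generating functions $S_t$ quadratic at infinity, and their minimax critical value $c_-(S_t)$ starts at $0$ and is non-decreasing. Every critical value of $S_1$ is a value of $z$ on $L$.

Fix a non-empty open set $V\subset M$, and put $a(\tau)=\inf_VH_\tau$ and $b(\tau)=\sup_VF_\tau$. It suffices to show that $a\le b$ almost everywhere, because we can then let $V$ range over a countable basis.

**Step 1: choices.** There are smooth functions $a_i\to a$ and $b_i\to b$ in $L^1[0,1]$ such that
$$H_i(\tau,\cdot)\ge a_i(\tau)\quad\text{and}\quad F_i(\tau,\cdot)\le b_i(\tau)\quad\text{on }V.$$
To find $a_i$, take continuous $\tilde a_i\to a$ in $L^1$. The continuous functions $\min(\tilde a_i,\inf_VH_i)$ converge to $a$ in $L^1$, since $\|(H-H_i)_+\|\to0$. Approximate them from below, within $1/i$, by smooth functions. The construction of $b_i$ is symmetric.

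Choose a Legendrian sphere $\Lambda\subset V$. By the strict Legendrian neighbourhood theorem [G, Theorem 6.2.2], an open neighbourhood $N\subset V$ of $\Lambda$ can be identified with a neighbourhood of the zero section in $J^1\Lambda$, preserving contact forms. Let $N'\subset N$ be a compact neighbourhood of $\Lambda$.

Write $\phi_i=\phi_{H_i}$ and $\psi_i=\phi_{F_i}$, and put $\theta_i^\tau=\psi_i^\tau\circ(\phi_i^\tau)^{-1}$. Then
$$\max_y d(\theta_i^\tau y,y)=\max_x d(\psi_i^\tau x,\phi_i^\tau x)\to0$$
uniformly in $\tau$, and
$$\psi_i^{\tau,s}\circ\theta_i^s=\theta_i^\tau\circ\phi_i^{\tau,s}. \tag{5}$$
For large $i$, the compact set $\bigcup_\tau\theta_i^\tau(N')$ lies in $N$. Cut off the Hamiltonian of $\theta_i^\tau$ outside a neighbourhood of this set. This gives a compactly supported contact isotopy $\tilde\theta_i^\tau$ of $J^1\Lambda$ which equals $\theta_i^\tau$ on $N'$.

**Step 2: comparison on a short interval.** The maps $\Phi_{H_i}$ converge uniformly, so they are uniformly equicontinuous. Hence, whenever $t-s>0$ is small enough,
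$$\phi_i^{\tau,s}(\Lambda)\subset N'\quad\text{for all }i\text{ and all }\tau\in[s,t].$$
Let $A_i,B_i,A,B$ be the integrals of $a_i,b_i,a,b$ over $[s,t]$. For $t-s$ small enough, we also have $R^B\Lambda\subset\operatorname{int}N'$.

The Legendrian isotopy $\tau\mapsto R^{\int_\tau^ta_i}\phi_i^{\tau,s}(\Lambda)$ is non-negative, because $H_i\ge a_i$ on $N$. Therefore
$$R^{A_i}\Lambda\preceq\phi_i^{t,s}(\Lambda).$$
By (5), the Legendrians $\psi_i^{\tau,s}\theta_i^s(\Lambda)$ stay in $N$. Since $F_i\le b_i$ there, the isotopy $\tau\mapsto R^{\int_\tau^tb_i}\psi_i^{\tau,s}\theta_i^s(\Lambda)$ is non-negative when run backwards. Using (5) again, we get
$$\tilde\theta_i^t\phi_i^{t,s}(\Lambda)\preceq R^{B_i}\theta_i^s(\Lambda).$$
Combining the two relations gives
$$\Lambda\preceq L_i:=R^{-A_i}(\tilde\theta_i^t)^{-1}R^{B_i}\theta_i^s(\Lambda).$$

For large $i$, the set $(\theta_i^t)^{-1}R^{B_i}\theta_i^s(\Lambda)$ is close to $R^B\Lambda$ and so lies in $N'$. We may therefore replace $\tilde\theta_i^t$ by $\theta_i^t$ in the definition of $L_i$. It follows that $\max_{L_i}z\to B-A$, and (4) gives $A\le B$.

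Thus $\int_s^ta\le\int_s^tb$ on every sufficiently short interval, and $a\le b$ almost everywhere. ∎

## 5. Proof of Theorem 3

By the ball–box theorem [Mo, Chapter 2], $d_\xi$ is locally comparable to $\varrho$ in any Darboux chart. Use a finite Darboux atlas and left translations. We obtain $\rho_0\in(0,1]$ and $C_0$ such that every $x\in M$ is the centre of a Darboux chart containing $Q_{\rho_0}$, with
$$C_0^{-1}\varrho\le d_\xi\le C_0\varrho\quad\text{on }Q_{\rho_0}.$$

**The estimate.** For $0<T\le\rho_0$, the box $Q_T$ has $d_\xi$-diameter $O(\sqrt T)$. Hence
$$\operatorname{osc}_{Q_T}H+\operatorname{osc}_{Q_T}F\le C_1T^{\beta/2},$$
with $C_1$ independent of $x,H,F$. Put $c=5C_1T^{1+\beta/2}$, and choose $T_0\le\rho_0$ so that $c\le T$ for all $T\le T_0$.

For such $T$, apply Proposition 6 with $[s,t]=[0,T]$ and $\rho=T$. The resulting points satisfy $d_\xi(p,q)\le\delta$ and $|w(p)|^2,|w(q)|^2\le c$. Therefore
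$$|z(p)-z(q)|\le\varrho(p,q)^2+c/2\le C_0^2\delta^2+c/2 .$$
It follows that
$$|H(x)-F(x)|\le C_0^2\,\delta^2/T+13\,C_1T^{\beta/2}\qquad(0<T\le T_0).$$
If $\delta=0$, then $H=F$. If $0<\delta^{4/(2+\beta)}\le T_0$, take $T=\delta^{4/(2+\beta)}$. In the remaining case $\delta$ is bounded below, and the bound $|H-F|_\infty\le2$ suffices.

**Optimality.** Let $K\not\equiv0$ be a smooth function on $\mathbb R^{2n+1}$ supported in $P_1$, and let $k^u$ be its flow. Then $\partial_zK\not\equiv0$, and (1) gives
$$(k^u)_*1=1+u\,\partial_zK+O(u^2)\quad\text{in }C^1 .$$
For small $\ell,u>0$, define $f=\Delta_\ell k^u\Delta_\ell^{-1}$ in a Darboux chart, and extend it to $M$ by the identity. Put $H=\frac12$ and $F=f_*H$. Then
$$F-H=\tfrac12\big((k^u)_*1-1\big)\circ\Delta_\ell^{-1}.$$
So $|F-H|_\infty$ is comparable to $u$, and the derivative of $F$ along $\xi$ is $O(u/\ell)$. Interpolating gives $[F]_\beta=O(u\ell^{-\beta})$. Take $u=\varepsilon_0\ell^\beta$, with $\varepsilon_0>0$ fixed so small that the hypotheses of the theorem hold.

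The map $f$ moves points a $d_\xi$-distance $O(\ell\sqrt u)$. Moreover $\phi_F^t=fR^{t/2}f^{-1}$, and the maps $R^{t/2}$, $0\le t\le1$, are uniformly Lipschitz for $d_\xi$. Hence
$$0<\delta=O(\ell\sqrt u)=O\big(u^{\frac{2+\beta}{2\beta}}\big).$$
Letting $\ell\to0$ shows that no larger exponent is possible. ∎

## 6. Proof of Theorem 4

We repeatedly halve the difference of two Hamiltonians while barely changing their flows, in the spirit of convex integration. The mechanism is the familiar fact that conjugation by a contraction shrinks a contact Hamiltonian. We insert the same contractions into both flows, so their cost cancels in the difference.

For $0<\ell\le1$ and $K\in C^\infty(M)$, put
$$|K|_\ell=|K|_\infty+\ell\,\big|\,dK|_\xi\,\big|_\infty+\ell^2|dK(R)|_\infty .$$
This norm is submultiplicative. The contact bracket is
$$\{K,L\}=\alpha([X_K,X_L])=dL(X_K)-L\,dK(R).$$
The field $X_K-KR$ lies in $\xi$ and depends linearly on $dK|_\xi$. Therefore
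$$|X_K|_\infty\le C\ell^{-1}|K|_\ell,\qquad|\{K,L\}|_\infty\le C\ell^{-2}|K|_\ell\,|L|_\ell. \tag{6}$$
In this section $C$ denotes constants that depend only on $M$, $\alpha$ and the metric.

### 6.1. Small contractions

**Lemma 7.** *There is an integer $N$ such that, for all small $\ell>0$, there are functions $\sigma_j,G_j\in C^\infty(M)$, $1\le j\le N$, with the following properties.*

1. *$\sigma_j\ge0$, $\sum_j\sigma_j=1$, and $|\sigma_j|_\ell\le C$.*
2. *$|G_j|_\infty\le C\ell^2$, and every orbit of the flow of $G_j$ has diameter at most $C\ell$.*
3. *The map $g_j=\phi^1_{G_j}$ satisfies $e^{\kappa(g_j)}=\mu:=1/(64N)$ on $\operatorname{supp}\sigma_j$.*

*Proof.* The subgroup $\Gamma=\mathbb Z^{2n}\times\frac12\mathbb Z$ is a cocompact lattice in the Heisenberg group. The form $\alpha_0$ descends to the closed manifold $Y=\Gamma\backslash\mathbb R^{2n+1}$.

Cover $Y$ by sets $V_1,\dots,V_{N_0}$, each the interior of a box $P_c$ in an evenly covered Darboux chart. Let $\pi_k$ be a partition of unity subordinate to this cover. Choose $K_k$ compactly supported in the $k$-th chart and equal to $-z$ near $\overline{V_k}$, in the coordinates of that chart. The flow of $-z$ is $\Delta_{e^{-u/2}}$, which maps the box into itself for $u\ge0$. Hence
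$$\kappa(\phi^u_{K_k})=-u\quad\text{on }V_k,\qquad u\ge0. \tag{7}$$

Let $\tilde\pi_k$ be the lift of $\pi_k$ to $\mathbb R^{2n+1}$. The lift of $K_k$ is a sum $\sum_{\gamma\in\Gamma}K_{k,\gamma}$ of left translates of one compactly supported function. Their supports are pairwise disjoint and cover $\operatorname{supp}\tilde\pi_k$.

Next take a partition of unity $\chi_1,\dots,\chi_{N_1}$ on $M$, with each $\chi_m$ supported in a Darboux chart. Put $N=N_0N_1$. For $j=(m,k)$, define in the $m$-th chart
$$\sigma_j=\chi_m\cdot(\tilde\pi_k\circ\Delta_\ell^{-1}),\qquad G_j=\ell^2\log(1/\mu)\sum_\gamma K_{k,\gamma}\circ\Delta_\ell^{-1}.$$
In the sum we keep only the terms whose supports meet $\operatorname{supp}\chi_m$. These supports are disjoint and have $\varrho$-diameter at most $C\ell$. For small $\ell$ they lie in a fixed compact subset of the chart. So $G_j$ extends by zero to $M$, and property 2 holds.

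Since $(\Delta_\ell)_*K=\ell^2K\circ\Delta_\ell^{-1}$, property 3 follows from (7).

Finally, the left invariant derivatives of $\tilde\pi_k$ are bounded, because $Y$ is compact. Composition with $\Delta_\ell^{-1}$ multiplies those along $\xi$ by $\ell^{-1}$ and the one along $R$ by $\ell^{-2}$. This gives property 1. ∎

### 6.2. Halving the difference

**Proposition 8.** *There is a constant $C_*$ with the following property. Let $\varepsilon,\eta>0$, and let $H,F$ be smooth with $|H-F|_\infty\le\varepsilon$. Then there are smooth $H',F'$ with*
$$|H'-F'|_\infty\le\varepsilon/2,\qquad|F'-F|_\infty\le C_*\varepsilon,$$
$$\bar d(\Phi_{H'},\Phi_H)\le\eta,\qquad\bar d(\Phi_{F'},\Phi_F)\le\eta,\qquad\phi^1_{H'}=\phi^1_H,\qquad\phi^1_{F'}=\phi^1_F .$$

*Proof.* Divide $[0,1]$ into intervals of equal length $\tau$. Apply Lemma 7 with
$$\ell^2=\Theta\varepsilon\tau .$$
The constant $\Theta$ is fixed in Step 2 and depends only on $M$, $\alpha$ and the metric. After that, $\tau$ is taken sufficiently small. Constants implied by $O(\cdot)$ may depend on $H,F,\varepsilon,\Theta$, but not on $\tau$ or on the subinterval.

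**Step 1: a moving frame.** Fix a subinterval $[s,s+\tau]$. For $u\in[0,1]$, write
$$\psi_u=\phi_F^{s+u\tau,s},\qquad\phi_H^{s+u\tau,s}=\psi_u\circ a_u .$$
The isotopy $u\mapsto a_u$ has Hamiltonian
$$A_u=\tau\,(\psi_u^{-1})_*(H-F)_{s+u\tau}.$$
As $\tau\to0$, we have $\ell\to0$ and $\psi_u\to\mathrm{id}$ in $C^2$, uniformly in $s$ and $u$. So for small $\tau$,
$$e^{\kappa(\psi_u)}\le2,\qquad|A_u|_\ell\le2\varepsilon\tau. \tag{8}$$

**Step 2: approximate fragmentation of $a_1$.** Let $\bar A=\int_0^1A_u\,du$. Let $b_j$ be the time-one map of the autonomous Hamiltonian $\sigma_j\bar A$. Fix smooth functions $\zeta_1,\dots,\zeta_N\ge0$ of integral $1$, with disjoint supports placed in this order in $(0,1)$. The Hamiltonian
$$B_u=\sum_j\zeta_j(u)\,\sigma_j\bar A$$
has time-one map $b_N\cdots b_1$. Put
$$L_u=A_u-B_u,\qquad K^v_u=B_u+vL_u\quad(0\le v\le1).$$
By (8) and Lemma 7,
$$\int_0^1L_u\,du=0,\qquad|L_u|_\ell\le C\varepsilon\tau,\qquad|K_u^v|_\ell\le C\varepsilon\tau. \tag{9}$$

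The path $e_v=\phi^1_{K^v}$ joins $b_N\cdots b_1$ to $a_1$. By the variation of constants formula and the first identity in (9), the Hamiltonian of $v\mapsto e_v$ is
$$E_v=\int_0^1(\phi_{K^v}^{1,u})_*L_u\,du=\int_0^1\Big((\phi_{K^v}^{1,u})_*L_u-L_u\Big)du .$$
For a fixed function $L$, we have $\frac{d}{du}(\phi^{1,u}_{K^v})_*L=(\phi^{1,u}_{K^v})_*\{K_u^v,L\}$. Consequently
$$E_v=-\int_0^1\!\!\int_u^1(\phi_{K^v}^{1,u'})_*\{K^v_{u'},L_u\}\,du'\,du .$$
By (1) and (9), $|\kappa(\phi^{1,u'}_{K^v})|\le C\varepsilon\tau/\ell^2=C/\Theta$. Then (6) gives
$$|E_v|_\infty\le Ce^{C/\Theta}\,\frac{(\varepsilon\tau)^2}{\ell^2}=\frac{Ce^{C/\Theta}}{\Theta}\,\varepsilon\tau .$$
Fix $\Theta$ so large that
$$|E_v|_\infty\le2\mu\varepsilon\tau. \tag{10}$$
By (8) and property 3 of Lemma 7, we also have
$$|(g_j)_*(\sigma_j\bar A)|_\infty\le2\mu\varepsilon\tau. \tag{11}$$

**Step 3: two new paths.** Define Hamiltonians $S$ and $S'$ by concatenating $3N+1$ stages, each initially of unit duration. Run the first three rows of the table for $j=1$, then for $j=2$, and so on up to $j=N$. Then run the last row once.

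| Stage | $S$ | $S'$ |
|---|---|---|
| contract | $G_j$ | $G_j$ |
| move | $(g_j)_*(\sigma_j\bar A)$ | $0$ |
| expand | $-G_j$ | $-G_j$ |
| correct | $E_v$, $0\le v\le1$ | $0$ |

Reparametrize each stage to last time $1/(3N+1)$, with speed at most $8N$ and with speed zero near its endpoints. Then $S$ and $S'$ are smooth on $[0,1]\times M$ and vanish near $u=0$ and $u=1$.

For $S$, the $j$-th triple of stages has total map
$$g_j^{-1}\circ(g_jb_jg_j^{-1})\circ g_j=b_j,$$
and the last stage has total map $e_1e_0^{-1}$. Hence
$$\phi_S^1=a_1,\qquad\phi^1_{S'}=\mathrm{id}. \tag{12}$$
By (10), (11) and property 2 of Lemma 7,
$$|S-S'|_\infty\le16N\mu\varepsilon\tau=\varepsilon\tau/4,\qquad|S'|_\infty\le C\ell^2=C\Theta\varepsilon\tau. \tag{13}$$

By (6), the flows of $\sigma_j\bar A$ and $K^v$ move points by at most $C\varepsilon\tau/\ell=O(\sqrt\tau)$ in unit time. In particular this applies to the maps $e_v$. The flows of the $G_j$ move points by at most $C\ell=O(\sqrt\tau)$. Each of $\phi_S^u$ and $\phi_{S'}^u$ is a product of a bounded number of these maps and their inverses. So each is within $O(\sqrt\tau)$ of the identity.

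**Step 4: return to the original frame.** On each subinterval, put
$$H'_{s+u\tau}=F_{s+u\tau}+\tau^{-1}(\psi_u)_*S_u,\qquad F'_{s+u\tau}=F_{s+u\tau}+\tau^{-1}(\psi_u)_*S'_u .$$
Both functions equal $F$ near the subdivision times, so they are smooth. By (8) and (13),
$$|H'-F'|_\infty\le\varepsilon/2,\qquad|F'-F|_\infty\le2C\Theta\varepsilon=:C_*\varepsilon .$$

Their flows from time $s$ to time $s+u\tau$ are $\psi_u\phi_S^u$ and $\psi_u\phi^u_{S'}$. By (12), we have $\phi^s_{H'}=\phi_H^s$ and $\phi^s_{F'}=\phi_F^s$ at every subdivision time $s$, including $s=1$.

For $t\in[s,s+\tau]$, both $\phi_{H'}^{t,s}$ and $\phi_H^{t,s}$ are within $O(\sqrt\tau)$ of the identity. Since the maps $(\phi_H^s)^{-1}$ are uniformly Lipschitz, it follows that $\bar d(\Phi_{H'},\Phi_H)=O(\sqrt\tau)$. The same argument applies to $F$. Taking $\tau$ small completes the proof. ∎

### 6.3. Conclusion

Put $H_0=H$, $F_0=F$ and $\varepsilon=|H-F|_\infty>0$. Obtain $(H_{i+1},F_{i+1})$ from $(H_i,F_i)$ by Proposition 8, with parameters $2^{-i}\varepsilon$ and $2^{-i-1}\eta$. Then
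$$|H_i-F_i|_\infty\le2^{-i}\varepsilon,\qquad|F_{i+1}-F_i|_\infty\le C_*2^{-i}\varepsilon .$$
So $H_i$ and $F_i$ converge uniformly to the same continuous function $G$.

The sequences $\Phi_{H_i}$ and $\Phi_{F_i}$ are Cauchy for $\bar d$. Their limits $\Phi$ and $\Psi$ are isotopies of homeomorphisms, and both are generated by $G$. They lie within $\eta$ of $\Phi_H$ and $\Phi_F$, and their time-one maps are $\phi_H^1$ and $\phi_F^1$.

Suppose that some Hamiltonian strongly generates $\Psi$, through a smooth sequence $K_i$. By Theorem 1 that Hamiltonian is $G$, so $\|H_i-K_i\|\to0$. The isotopy $(\phi^t_{K_i})^{-1}\phi^t_{H_i}$ has Hamiltonian
$$\big((\phi^t_{K_i})^{-1}\big)_*(H_i-K_i)_t .$$
Its norm tends to zero, because the conformal factors of the $K_i$ are uniformly bounded. The time-one maps of these isotopies converge uniformly to $(\phi_F^1)^{-1}\phi_H^1\ne\mathrm{id}$. So for large $i$ they all displace one fixed small box $P_c$. This contradicts Lemma 5, applied with the second Hamiltonian equal to zero.

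The same argument applies to $\Phi$. This proves Theorem 4. ∎

## References

- [AIKL] T. Asano, Y. Ike, C. Kuo, W. Li, *$C^0$-rigidity of Legendrians and coisotropics via sheaf quantization*, arXiv:2510.01746.
- [BaS] A. Banyaga, P. Spaeth, *Uniqueness of contact Hamiltonians of topological strictly contact isotopies*, arXiv:0812.2461.
- [BuS] L. Buhovsky, S. Seyfaddini, *Uniqueness of generating Hamiltonians for topological Hamiltonian flows*, J. Symplectic Geom. 11 (2013), 37–52.
- [CFP] V. Colin, E. Ferrand, P. Pushkar, *Positive isotopies of Legendrian submanifolds and applications*, Int. Math. Res. Not. (2017).
- [CN] V. Chernov, S. Nemirovski, *Legendrian links, causality, and the Low conjecture*, Geom. Funct. Anal. 19 (2010); arXiv:0810.5091.
- [DRS] G. Dimitroglou Rizell, M. Sullivan, *$C^0$-limits of Legendrians and positive loops*, arXiv:2212.09190.
- [G] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.
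- [HLS] V. Humilière, R. Leclercq, S. Seyfaddini, *New energy-capacity-type inequalities and uniqueness of continuous Hamiltonians*, arXiv:1209.2134.
- [LM] F. Lalonde, D. McDuff, *The geometry of symplectic energy*, Ann. of Math. 141 (1995), 349–371.
- [Mo] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, American Mathematical Society, 2002.
- [MS1] S. Müller, P. Spaeth, *Topological contact dynamics I: symplectization and applications of the energy-capacity inequality*, arXiv:1110.6705.
- [MS3] S. Müller, P. Spaeth, *Topological contact dynamics III: uniqueness of the topological Hamiltonian and $C^0$-rigidity of the geodesic flow*, arXiv:1305.6951.
- [RZ] D. Rosen, J. Zhang, *Chekanov's dichotomy in contact topology*, arXiv:1808.08459.
- [Sh] E. Shelukhin, *The Hofer norm of a contactomorphism*, arXiv:1411.1457.
- [U1] M. Usher, *Observations on the Hofer distance between closed subsets*, arXiv:1409.2577.
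- [U2] M. Usher, *Local rigidity, contact homeomorphisms, and conformal factors*, arXiv:2001.08729.
- [V] C. Viterbo, *On the uniqueness of generating Hamiltonian for continuous limits of Hamiltonians flows*, Int. Math. Res. Not. (2006), with erratum.
- [Z] J. Zhang, *Contact rigidity and Poisson bracket invariants*, arXiv:2611.29126.
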